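\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\sM}{\mathsf M}
\newcommand{\sH}{\mathsf H}
\newcommand{\sR}{\mathsf R}
\newcommand{\se}{\mathsf e}
\newcommand{\sx}{\mathsf x}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Sl}{\mathsf{Sl}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\MMSE}{\mathsf{MMSE}}
\newcommand{\oamp}{\mathsf{OAMP}}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
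\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\avg}{avg}

\title[OAMP and low-degree polynomials]{Low-Degree Optimality of Orthogonal Approximate Message Passing under Rotationally Invariant Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that polynomial estimators of growing degree cannot improve on orthogonal approximate message passing (OAMP) in rank-one matrix estimation with dependent noise. We observe
\[
 Y=\frac{\lambda}{n}\theta\theta^\top+W,
\]
where $\theta$ has i.i.d.\ sub-Gaussian coordinates and $W$ has density proportional to $\exp(-\frac n2\tr V(W))$ for a convex polynomial $V$. Suppose that $\lambda$ is not the spectral threshold and that the first fixed point of the OAMP state evolution is stable. Then no estimator of degree $o(n^{1/150})$ has asymptotic error below the error at that fixed point. The prior may be discrete and may have mean zero. Such a bound was previously known only for Gaussian noise.

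The proof builds on Li's idea of comparing a polynomial with an auxiliary Gaussian channel tuned to the fixed point. We use two channels, one for the signal and one for its coordinates in the eigenbasis of $Y$. An induction on the degree, which removes a block of rows from a Haar matrix at each step, passes the bound back and forth between them.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

In many high-dimensional estimation problems, no known efficient algorithm reaches the Bayes risk. Such gaps have not been derived from worst-case complexity assumptions, and much of the evidence for them consists of lower bounds against restricted families of algorithms. Two families play complementary roles. The error of approximate message passing (AMP) can be computed exactly, but its iterations have a rigid form. Low-degree polynomials are far less constrained, and sharp bounds for them are harder to obtain \cite{SW22,SW25,Wei25}. When the two families have the same limiting error, that error is a natural candidate for the computational limit.

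For a rank-one matrix in Gaussian noise, this comparison is now well understood. Montanari and Wein \cite{MW22} carried it out for constant degree. Li \cite{Li26} reached degree $o(n^{1/60})$ for priors with nonzero mean. Fu, Jones, Sohn and Wein \cite{FJSW26} reached degree $o(n)$ at stable fixed points and included centered priors. All three proofs expand in Hermite polynomials of the independent noise entries. This paper treats noise whose entries are dependent.

We observe
\begin{equation}\label{eq:model}
 Y=\frac{\lambda}{n}\theta\theta^\top+W,\qquad
 \mathbb P(dW)\propto \exp\Big(-\frac n2\tr V(W)\Big)\,dW ,
\end{equation}
where $\lambda>0$ is fixed and $W$ is real symmetric and independent of $\theta$. The potential $V$ is a convex polynomial of degree at least two. The coordinates of $\theta$ are i.i.d.\ copies of a nonconstant sub-Gaussian variable $\Theta\sim\pi$ with $\E[\Theta^2]=1$. The choice $V(y)=y^2/2$ gives the Gaussian orthogonal ensemble. Quartic and sextic potentials were used by Barbier, Camilli, Mondelli and S\'aenz \cite{BCMS23} to model principal component analysis with structured noise.

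The spectral method for rotationally invariant noise was analyzed in \cite{BGN11}, and AMP algorithms for it were developed in \cite{Fan22}. Unlike in the Gaussian case, it pays to apply a nonlinear function to $Y$ before iterating \cite{BCMS23,BCXM25}. See \cite{CSBCMZ26} for information-theoretic results in the rectangular setting. Dudeja, Liu and Ma \cite{DLM24} found the optimal algorithm of OAMP type \cite{MP17,RSF19}, and we recall its error next.

Let $\mu$ be the limiting spectral law of $W$, with support $[y_-,y_+]$ and Stieltjes transform $\fg(z)=\int(z-y)^{-1}\mu(dy)$. Define the polynomials
\begin{equation}\label{eq:phi}
 P_V(y)=\int\frac{V'(y)-V'(z)}{y-z}\,\mu(dz),\qquad
 \phi(y)=1-\lambda V'(y)+\lambda^2P_V(y).
\end{equation}
We assume throughout that $\lambda\fg(y_+)\ne1$. This excludes one value of $\lambda$, at which an outlying eigenvalue appears. On the support we then have $\phi(y)=|1-\lambda\fg(y+i0)|^2>0$; see Lemma~\ref{lem:ensemble}. With $Z$ an independent standard Gaussian, put
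\[
 \cE_\pi(\gamma)=\E\big[\Var(\Theta\mid\sqrt\gamma\,\Theta+Z)\big],\qquad
 \cE_\mu(\gamma)=\int\frac{\mu(dy)}{\phi(y)+\gamma},\qquad
 \cR_\bullet(\gamma)=\frac1{\cE_\bullet(\gamma)}-\gamma-1 .
\]
The state evolution is
\[
 \gamma^{(0)}=0,\qquad \gamma^{(t+1)}=\mathsf F(\gamma^{(t)}),\qquad \mathsf F=\cR_\mu\circ\cR_\pi .
\]
The map $\mathsf F$ is continuous, nonnegative, nondecreasing and bounded, so $\gamma^{(t)}$ increases to its smallest fixed point $\gamma_\oamp$. The following result is not used in our proofs. In the notation of \cite{DLM24}, $\gamma=\omega/(1-\omega)$.

\begin{thm}[\cite{DLM24}]\label{thm:oamp}
Suppose that $\Theta$ is bounded and $\E[\Theta]\ne0$. For each fixed $t$, the output $\hat\theta^t$ of $t$ iterations of the optimal OAMP algorithm satisfies $\frac1n\|\hat\theta^t-\theta\|^2\to\cE_\pi(\gamma^{(t)})$ in probability.
\end{thm}

The same paper proves that this error is optimal among algorithms that alternate, $t$ times, between multiplication by a function of $Y$ and an entrywise map. That leaves open whether it is also a barrier for low-degree polynomials. To our knowledge this was not known for any non-quadratic $V$, even at constant degree. For a related question about polynomial approximation of eigenvectors, an obstacle to passing from Gaussian to invariant noise is noted in \cite{Zha26}.

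Let
\[
 \MMSE_{\le D}=\inf_f\frac1n\E\|f(Y)-\theta\|^2,\qquad
 \MMSE^{\rm mat}_{\le D}=\inf_F\frac1{n^2}\E\|F(Y)-\theta\theta^\top\|_F^2 ,
\]
where the entries of $f$ and $F$ range over polynomials of degree at most $D$ in the entries of $Y$. Define
\begin{equation}\label{eq:gstar}
 \gamma_*=\inf\{\gamma>0:\mathsf F(\gamma)<\gamma\},\qquad q_*=1-\cE_\pi(\gamma_*).
\end{equation}
We call $\gamma_\oamp$ \emph{stable} if $\mathsf F(\gamma)<\gamma$ immediately to its right, as happens when $\mathsf F'(\gamma_\oamp)<1$. In that case $\gamma_*=\gamma_\oamp$.

\begin{thm}\label{thm:main}
Let $D=o(n^{1/150})$. Uniformly over vector-valued polynomials $f$ and matrix-valued polynomials $F$ of degree at most $D$,
\begin{align}
 \E\big[\langle f(Y),\theta\rangle^2\big]&\le (q_*+o(1))\,n\,\E\|f(Y)\|^2,\label{eq:main-vec}\\
 \E\big[\langle F(Y),\theta\theta^\top\rangle^2\big]&\le (q_*^2+o(1))\,n^2\,\E\|F(Y)\|_F^2 .\label{eq:main-mat}
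\end{align}
Consequently,
\[
 \liminf_{n\to\infty}\MMSE_{\le D}\ge\cE_\pi(\gamma_*),\qquad
 \liminf_{n\to\infty}\MMSE^{\rm mat}_{\le D}\ge1-q_*^2 .
\]
In particular, if $\gamma_\oamp$ is stable, then no such $f$ has limiting error below $\cE_\pi(\gamma_\oamp)$.
\end{thm}

\begin{rmk}[Gaussian noise]
For $V(y)=y^2/2$ we have $\phi(y)=1-\lambda y+\lambda^2$, and the fixed point equation reduces to the familiar $\gamma=\lambda^2(1-\cE_\pi(\gamma))$. The bound can then exceed the Bayes risk \cite{MW22}, so Theorem~\ref{thm:main} is not an information-theoretic statement. For this one potential, \cite{FJSW26} covers a larger range of degrees.
\end{rmk}

\begin{rmk}[Centered priors]
If $\E[\Theta]=0$, then $\gamma^{(1)}=\cR_\mu(0)$ is the signal-to-noise ratio of the top eigenvector of $Y$, so the recursion accounts for a spectral start. The bounds \eqref{eq:main-vec} and \eqref{eq:main-mat} are unchanged by $\theta\mapsto-\theta$ and remain informative for symmetric priors.
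\end{rmk}

\begin{rmk}[Scope]
We have not optimized the exponent $1/150$. When $\gamma_\oamp$ is not stable, we obtain only the weaker bound given by $\gamma_*$. We do not treat noise with a prescribed deterministic spectrum. We also do not construct polynomial approximations of OAMP; achievability rests on Theorem~\ref{thm:oamp}.
\end{rmk}

Our starting point is Li's auxiliary Gaussian channel \cite{Li26}, and the Hermite--Bessel estimate that bounds a low-degree correlation by the error in that channel. The graph expansion that accompanies it in \cite{Li26} has no direct analogue for \eqref{eq:model}, and we replace it by an induction on the degree. Exposing one row at a time follows the cavity method; a recursive exploration of vertices also underlies \cite{FJSW26}. The linearization of the likelihood that produces $\phi$ appears in \cite{BCMS23,BCXM25}, and the two-sided recursion is that of \cite{MP17,RSF19}. What we add is a way to remove rows from a planted Haar matrix that lowers the degree exactly and loses only a factor $1+o(1)$.

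\section{Proof overview}\label{sec:overview}

We first recall the mechanism taken from \cite{Li26}. Let $x$ be a real random variable, let $\psi$ be a function of $x$, and let $\sR=x+Z/\sqrt\gamma$. For a polynomial $\varphi$, the conditional moment--cumulant identity gives
\[
 \E[\psi\,\varphi(x)]=\sum_{l\ge0}\frac{\E[A_l(x)\varphi^{(l)}(x)]}{l!},\qquad
 A_l(x)=\E\big[\mathsf{Cum}(\psi,\underbrace{x,\dots,x}_{l}\mid\sR)\,\big|\,x\big].
\]
Bessel's inequality gives $\sum_l\gamma^l\E[A_l^2]/l!\le\E[\E[\psi\mid\sR]^2]$. Hence $\varphi$ cannot be better correlated with $\psi$ than the channel allows, provided that its size is measured by
\begin{equation}\label{eq:norm}
 \|\varphi\|_{\gamma,L}^2=\sum_{l=0}^{L}\frac{\E[\varphi^{(l)}(x)^2]}{l!\,\gamma^l}
\end{equation}
with $L=\infty$. Our task is to prove that the conditional mean of one coordinate of a low-degree estimator is small in this norm.

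Write $Y=U\Lambda U^\top$. Given $\Lambda$, the estimator is a polynomial in $U$. The matrix $U$ links $\theta$, whose coordinates are independent, to $U^\top\theta$, whose coordinates are nearly independent Gaussians with precisions $\phi(\Lambda_{jj})$. The derivatives in \eqref{eq:norm} on one side of $U$ will turn out to be estimators of lower degree on the other side. To iterate this, we need a class of models that is closed under removing rows and revealing a little information.

Throughout, put
\[
 c=1/150,\qquad \bar r=n^{2c},\qquad m=\lceil n^{7c}\rceil .
\]
Constants $C$ and terms $o(1)$ are uniform over the degrees, polynomials and admissible measures under consideration.

\subsection*{The two-sided model}
Fix sub-Gaussian laws $\pi_1,\pi_2$, a constant $\kappa$, and arrays of \emph{precisions} $\alpha,\beta\in[-\kappa,\kappa]^n$ whose empirical laws converge weakly. All precisions are at least $1/\kappa$, except that a side with $\pi_\iota=\delta_0$ may have one \emph{exceptional} index. This index will hold the top eigenvalue. Let $A=\diag(\alpha)$ and $B=\diag(\beta)$, and let $\bar\alpha,\bar\beta$ be the average precisions.

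For index sets $I_1,I_2\subseteq[n]$ of equal size, a \emph{configuration} consists of an orthogonal map $U:\R^{I_2}\to\R^{I_1}$ and vectors $x,s\in\R^{I_1}$, $v,s'\in\R^{I_2}$ with $x=Uv$. Vectors are padded with zeros to length $n$. The \emph{scores} are
\[
 \zeta=A(x-s)-x,\qquad \xi=B(v-s')-v .
\]
A \emph{statistic} is a function of the form
\[
 S=\text{const}+\frac1{\sqrt n}\sum_{i=1}^n\big(z_i^\top M_iz_i+b_i^\top z_i\big),\qquad
 \|M_i\|\le\kappa',\quad \sum_i\|b_i\|^2\le\kappa'n .
\]
Here the $z_i\in\R^3$ are the rows of $(x,s,Us')$ or the rows of $(v,s',U^\top s)$, and $\kappa'$ is a fixed large constant. The \emph{Gram statistics} are
\[
 \sqrt n\Big(\frac{\|x\|^2}n-1\Big),\qquad \frac{\langle x,\zeta\rangle}{\sqrt n},\qquad
 \sqrt n\Big(\frac{\|\zeta\|^2}n-\bar\alpha+1\Big),
\]
and their three analogues for $(v,\xi,\bar\beta)$.

\begin{defn}
A finite measure $\varrho$ on configurations is \emph{admissible of level $\ell$ and radius $r\le\bar r$} if $n-|I_1|\le\ell m$ and
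\[
 d\varrho=\mathbf 1_{\{\Delta\le r\}}\,
 e^{-\frac12\langle x-s,A(x-s)\rangle-\frac12\langle v-s',B(v-s')\rangle+\frac12\|v\|^2+\Xi}\;
 dU\,dv\,\pi_1^{\otimes I_1}(ds)\,\pi_2^{\otimes I_2}(ds').
\]
Here $dU$ is Haar measure, and $\Delta$ is the largest absolute value in a list of at most $3(\ell+1)m$ statistics that includes the Gram statistics. The tilt $\Xi$ is a function of this list, and is $(\ell+1)n^{10c}$-Lipschitz for the sup norm on the cube of radius $r$. We write $\Sl(\varrho)=\int e^{\Delta-r}d\varrho$.
\end{defn}

The definition is symmetric in the two sides. On the support of $\varrho$, the vectors $x,s,\zeta,v,s',\xi$ all have norm at most $C\sqrt n$. The quantity $\Sl(\varrho)$ will absorb rare events, and it is at least $e^{-\bar r}$ times the mass of $\varrho$.

For a scalar precision $a\in[1/\kappa,\kappa]$, consider $s\sim\pi_1$ and $x\mid s\sim N(s,1/a)$. Put $\psi=(x,\,a(x-s)-x)^\top$ and $\sR=x+Z/\sqrt\gamma$, and let
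\[
 e_a=\E[\Var(x\mid\sR)],\qquad \cC_a=\E[\Cov(\psi\mid\sR)].
\]
Let $\cE_1(\gamma)$ be the limiting average of $e_{\alpha_i}$ over non-exceptional $i$. Define $\cE_2$ in the same way from $(\pi_2,\beta)$, and put $\cR_\iota(\gamma)=1/\cE_\iota(\gamma)-\gamma-1$. The next lemma, which holds on either side, is a version of Li's estimate with finitely many derivatives.

\begin{lem}\label{lem:scalar}
We have
\[
 \cC_a=\begin{pmatrix}e_a&1-(1+\gamma)e_a\\ 1-(1+\gamma)e_a&a-2-\gamma+(1+\gamma)^2e_a\end{pmatrix}.
\]
For all $\gamma,\epsilon>0$ there is an $L$ such that, for every $a\in[1/\kappa,\kappa]$, every $G\in\R^2$ and every smooth $\varphi$ with $\|\varphi\|_{\gamma,L}<\infty$,
\[
 \|\varphi\|_{\gamma,L}^2-2\E[\varphi(x)\,G\cdot\psi]+\E[(G\cdot\psi)^2]\ \ge\ G^\top\cC_aG-\epsilon|G|^2 .
\]
\end{lem}

For a polynomial map $f$, let $\tn f$ be the supremum of its Euclidean norm over complex matrices of operator norm at most one. For $f$ with values in $\R^{I_1}$, put
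\[
 \mathbf o=n^{-1/2}\big(\langle f(U),x\rangle,\ \langle f(U),\zeta\rangle\big)^\top .
\]
Given a positive semidefinite $2\times2$ matrix $\sM$, we say that $\sH_1(d,\ell,\sM)$ holds if
\begin{equation}\label{eq:H}
 \int\mathbf o^\top\sM\,\mathbf o\,d\varrho\ \le\ \int\|f\|^2d\varrho+n^{C_1(d+1)}\tn f^2\,\Sl(\varrho)
\end{equation}
for every admissible $\varrho$ of level $\ell$ and every $f$ of degree at most $d$. Here $C_1$ is a large constant. Define $\sH_2$ in the same way using $(v,\xi)$. Both hold trivially for $d=-1$, when $f=0$. Finally, put $\sM_\gamma=\diag(1,1/\gamma)$ and
\[
 Q_\iota(\gamma)=\begin{pmatrix}1-\cE_\iota&(1+\gamma)\cE_\iota-1\\ (1+\gamma)\cE_\iota-1&1+\gamma-(1+\gamma)^2\cE_\iota\end{pmatrix},\qquad \cE_\iota=\cE_\iota(\gamma).
\]
The main part of the proof is the following step.

\begin{lem}\label{lem:step}
Fix $\gamma>0$ and $\sM\succeq0$ with $\sM^{1/2}Q_1(\gamma)\sM^{1/2}\prec I$. If $C_1$ and $n$ are large enough, then for all $d,\ell\ge0$ with $2d+\ell\le3n^c$,
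\[
 \sH_2(d-1,\ell+2,\sM_\gamma)\ \Longrightarrow\ \sH_1(d,\ell,\sM).
\]
The same holds with the sides exchanged.
\end{lem}

The matrix $\diag(1,\gamma')-Q_\iota(\gamma)$ has top left entry $\cE_\iota>0$ and determinant $\cE_\iota(\gamma'+1+\gamma)-1$. So the lemma applies to $\sM=\sM_{\gamma'}$ whenever $\gamma'>\cR_\iota(\gamma)$. One application is therefore half a step of state evolution. The strict inequality absorbs the errors of each step, so they do not accumulate.

It remains to place \eqref{eq:model} in this class. The step needs a smooth prior on both sides, so we move a small amount of Gaussian variance from the eigenbasis to the signal. Let $y_1\ge\dots\ge y_n$ be the eigenvalues of $Y$, and give the columns of $U$ independent uniform signs.

\begin{lem}\label{lem:reduction}
For small $\varepsilon>0$, let $\pi_1$ be the law of $\sqrt{1-\varepsilon}\,\Theta$, let $\pi_2=\delta_0$, and set
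\[
 \alpha_i=\frac1\varepsilon,\qquad \beta_j=\phi_\varepsilon(y_j),\qquad
 \phi_\varepsilon=\frac{(1-\varepsilon)\phi}{1-\varepsilon\phi}.
\]
There are a set $\mathcal Y_n$ of spectra and a random configuration $(U,x,s,v,0)$, with $s=\sqrt{1-\varepsilon}\,\theta$, such that the following hold.
\begin{enumerate}
\item For $\Lambda\in\mathcal Y_n$ we have $\|\Lambda\|\le C$, and the conditional law of the configuration, restricted to $\{\Delta\le\bar r\}$, is admissible of level $0$ and radius $\bar r$. Along any sequence of such spectra, $\cE_2(\gamma)=\int(\phi_\varepsilon+\gamma)^{-1}d\mu$.
\item With $\Delta=\infty$ off $\mathcal Y_n$, we have $\mathbb P(\Delta>\bar r/2)\le Ce^{-\bar r}$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma_1>0$ close to $\gamma_*$ with $\mathsf F(\gamma_1)<\gamma_1$. Since $\cR_\pi\ge0$ and $\cR_\mu$ is continuous, there is a $\gamma_2>\cR_\pi(\gamma_1)$ with $\cR_\mu(\gamma_2)<\gamma_1$. Fix $q>1-\cE_\pi(\gamma_1)$. In the model of Lemma~\ref{lem:reduction},
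\[
 \cE_1(\gamma)=\frac{\varepsilon}{1+\varepsilon\gamma}+\frac{1-\varepsilon}{(1+\varepsilon\gamma)^2}\,
 \cE_\pi\Big(\frac{(1-\varepsilon)\gamma}{1+\varepsilon\gamma}\Big).
\]
Thus $\cE_1\to\cE_\pi$ and $\cE_2\to\cE_\mu$ as $\varepsilon\to0$. For small $\varepsilon$ we get
\[
 \cR_1(\gamma_1)<\gamma_2,\qquad \cR_2(\gamma_2)<\gamma_1,\qquad 1-\cE_1(\gamma_1)<q .
\]
By Lemma~\ref{lem:step} and induction on $d$, both $\sH_1(d,\ell,\sM_{\gamma_2})$ and $\sH_2(d,\ell,\sM_{\gamma_1})$ hold whenever $2d+\ell\le3n^c$. One more application gives $\sH_1(2D,1,\diag(1/q,0))$. This holds for large $n$ along every sequence of spectra in $\mathcal Y_n$, and hence uniformly on $\mathcal Y_n$.

Apply it to $U\mapsto f(U\Lambda U^\top)$ and average over $\Lambda$. By Lemma~\ref{lem:growth}, the squared triple norm of this map is at most $n^{CD}\E\|f(Y)\|^2$. By Lemma~\ref{lem:reduction}(2), the average of $\Sl$ is at most $Ce^{-\bar r/2}$. Since $D\log n=o(\bar r)$,
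\[
 \E\big[\langle f,x\rangle^2;\ \Delta\le\bar r\big]\le(q+o(1))\,n\,\E\|f\|^2 .
\]
On this event the Gram statistics give $\|x-\theta\|\le C\sqrt{\varepsilon n}$, with $C$ independent of $\varepsilon$. The complementary event contributes at most $n^{CD}e^{-\bar r/2}\E\|f\|^2$ to $\E\langle f,\theta\rangle^2$, by Lemma~\ref{lem:growth} and Cauchy--Schwarz. Letting $\varepsilon\to0$ and then $q\to q_*$ proves \eqref{eq:main-vec}.

For \eqref{eq:main-mat}, reveal $b\sim N(x/\|x\|,\delta I)$ and apply Lemma~\ref{lem:reveal} to the vector $Fb$. With the left side and the first term on the right restricted to $\{\Delta\le\bar r\}$, this gives
\[
 \frac1{n^2}\E(x^\top Fx)^2\le\frac qn\E\|Fx\|^2+(q\delta+o(1))\E\|F\|_F^2 .
\]
The vector bound, applied to each row of $F$, shows that the first term on the right is at most $(q^2+o(1))\E\|F\|_F^2$. Let $\delta\to0$ and replace $x$ by $\theta$ as before. The two MMSE bounds follow by expanding the square and optimizing over the norm of the estimator.
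\end{proof}

\section{Reduction to the two-sided model}

This section proves Lemma~\ref{lem:reduction}.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Choose $\delta_0>0$ so that $\phi$ is bounded away from zero within distance $\delta_0$ of $[y_-,y_+]$. Let $\mathcal Y_n$ be the set of spectra for which $y_2,\dots,y_n$ lie in this neighborhood, $|y_1|\le C$, and the empirical law is within $2n^{-1/2}\log n$ of $\mu$ in Wasserstein-1 distance. By interlacing and Lemma~\ref{lem:ensemble}, $\mathbb P(\Lambda\notin\mathcal Y_n)\le e^{-n/C}$. For small $\varepsilon$, the precisions $\beta_j$ meet our requirements, with $j=1$ exceptional.

Put $v^\circ=U^\top\theta$ and $M_k=\theta^\top Y^k\theta/n=\frac1n\sum_jy_j^k(v^\circ_j)^2$. As formal series in $1/z$, the resolvent identity gives
\[
 \sum_kM_kz^{-k-1}=\frac{\fg_n}{1-\lambda\fg_n},\qquad \fg_n(z)=\frac1n\sum_k\theta^\top W^k\theta\,z^{-k-1}.
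\]
Let $M_k^*$ be the coefficients of $\fg/(1-\lambda\fg)$, and let $\nu$ be the linear functional on polynomials with $\nu(y^k)=M_k^*$. In an eigenbasis of $W$, the direction of $\theta$ is uniform. Concentration on the sphere, Bernstein's inequality for $\|\theta\|^2$ and Lemma~\ref{lem:ensemble} therefore give, for each fixed $k$,
\begin{equation}\label{eq:Mk}
 \mathbb P\big(\sqrt n\,|M_k-M_k^*|>\bar r^{2/3}\big)\le e^{-\bar r}.
\end{equation}
The equation $\fg^2=V'\fg-P_V$ gives $\phi=(1-\lambda\fg)(1-\lambda V'+\lambda\fg)$. Hence $\phi\,\fg/(1-\lambda\fg)=\fg-\lambda P_V$, and comparing negative powers of $z$ yields
\begin{equation}\label{eq:nu}
 \nu(1)=\nu(\phi)=1,\qquad \nu(\phi^2)=\int\phi\,d\mu .
\end{equation}

Given $\Lambda$, the pair $(\theta,U)$ has density proportional to $\exp(-\frac n2\tr V(\Lambda-\frac\lambda nv^\circ v^{\circ\top}))$ with respect to $\pi^{\otimes n}\otimes dU$. The determinant formula for a rank-one perturbation gives
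\[
 \tr V\Big(\Lambda-\frac\lambda nv^\circ v^{\circ\top}\Big)-\tr V(\Lambda)
 =-[z^{-1}]\,V'(z)\log\Big(1+\lambda\sum_kM_kz^{-k-1}\Big).
\]
The right side is a fixed polynomial in finitely many $M_k$. Its derivative in $M_k$ at $M^*$ is $[z^k]\big(-\lambda V'(1-\lambda\fg)\big)=[z^k](\phi-1)$. With $\Phi=\phi(\Lambda)$, the density is thus proportional to
\begin{equation}\label{eq:lin}
 \exp\Big(-\tfrac12\langle v^\circ,(\Phi-I)v^\circ\rangle+\Xi\Big),
\end{equation}
where $\Xi$ is $-n/2$ times the second-order Taylor remainder. It is a function of the statistics $\sqrt n(M_k-M_k^*)$, and it is $C\bar r$-Lipschitz on the cube of radius $\bar r$.

For $\Lambda\in\mathcal Y_n$, take an independent standard Gaussian vector $z$ and define
\[
 v=\frac{(I-\varepsilon\Phi)v^\circ+\sqrt{\varepsilon(I-\varepsilon\Phi)}\,z}{\sqrt{1-\varepsilon}},\qquad x=Uv .
\]
Completing the square shows that
\[
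 \exp\Big(-\frac1{2\varepsilon}\|v-\sqrt{1-\varepsilon}\,v^\circ\|^2-\frac12\langle v,Bv\rangle+\frac12\|v\|^2\Big)
\]
equals the conditional density of $v$, times $\exp(-\frac12\langle v^\circ,(\Phi-I)v^\circ\rangle)$, times a function of $\Lambda$. Together with \eqref{eq:lin}, this proves (1).

For (2) it remains to control the Gram statistics. Each is a quadratic function of $z$. When $\|v^\circ\|^2\le2n$, Bernstein's inequality puts it within $\bar r^{2/3}$ of its mean over $z$, outside probability $e^{-\bar r}$. We compute these means from \eqref{eq:Mk} and \eqref{eq:nu}, writing $\bar\phi=\int\phi\,d\mu$. Up to errors $O(\bar r^{2/3}/\sqrt n)$,
\begin{align*}
 \tfrac1n\|v\|^2&=\frac{(1-2\varepsilon+\varepsilon^2\bar\phi)+\varepsilon(1-\varepsilon\bar\phi)}{1-\varepsilon}=1,\\
 \tfrac1n\langle v,Bv\rangle&=(1-\varepsilon\bar\phi)+\varepsilon\bar\phi=1,\\
 \tfrac1n\|Bv\|^2&=(1-\varepsilon)\int\Big(\phi+\frac{\varepsilon\phi^2}{1-\varepsilon\phi}\Big)d\mu=\int\phi_\varepsilon\,d\mu=\bar\beta,\\
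 \tfrac1n\langle x,A(x-s)\rangle&=\frac{\varepsilon(\bar\phi-1)+(1-\varepsilon\bar\phi)}{1-\varepsilon}=1,\\
 \tfrac1n\|A(x-s)\|^2&=\frac{(\bar\phi-1)+(1/\varepsilon-\bar\phi)}{1-\varepsilon}=\bar\alpha .
\end{align*}
These are the values around which the Gram statistics are centered, and (2) follows.
\end{proof}

\section{Removing a block of rows}\label{sec:block}

In this section $\varrho$ is admissible of level $\ell\le3n^c$ and radius $r\ge3$. We show that $m$ rows of $U$ can be replaced by conditionally independent Gaussian vectors, and that a low-degree polynomial depends little on most of them.

Order the non-exceptional indices of $I_1$ by precision and cut them into consecutive blocks of size $m$, discarding the remainder. Do the same for $I_2$. Fix a block $K\subset I_1$, a block $J=\{j_1,\dots,j_m\}\subset I_2$, and a bijection $\sigma:[m]\to K$. Let $e_k$ be the basis vector of index $j_k$, and let $\alpha_K$ be the smallest precision in $K$.

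Let $\tilde g_k$ be independent standard Gaussian vectors, with $\tilde g_k$ indexed by $I_2\setminus\{j_1,\dots,j_{k-1}\}$. Put $u_k=\tilde g_k/\|\tilde g_k\|$, and let $H_k$ be the reflection exchanging $e_k$ and $u_k$. Let $U_0:\R^{I_2\setminus J}\to\R^{I_1\setminus K}$ be an independent Haar map. Extend it to $\tilde U_\sigma$ by sending $e_k$ to the basis vector of index $\sigma(k)$. By the subgroup algorithm \cite{DS87},
\begin{equation}\label{eq:factor}
 U=\tilde U_\sigma H,\qquad H=H_m\cdots H_1,
\end{equation}
is Haar distributed. We use \eqref{eq:factor} as coordinates for $\varrho$, with the lengths $\|\tilde g_k\|$ as independent extra variables.

Write $Hv=\sum_k\sx_ke_k+w$ with $w\in\R^{I_2\setminus J}$, so that $\sx_k=x_{\sigma(k)}$. The \emph{reduced configuration} consists of $U_0$, $w$, and the restrictions of $x,s,s'$ to the remaining indices. Objects computed from it carry a superscript $0$. The $k$th \emph{cell} consists of $\tilde g_k$ and the \emph{labels} $\sx_k$, $\mathsf s_k=s_{\sigma(k)}$ and $\mathsf s_k'=s'_{j_k}$. Let $g_k$ be the part of $\tilde g_k$ outside $J$, and put
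\[
 \hat w=w/\|w\|,\qquad P=I-\hat w\hat w^\top,\qquad \se=P\xi^0/\sqrt n .
\]

Let $\varrho^0$ be the admissible measure on reduced configurations with the same statistics and tilt as $\varrho$, and with radius $r-1$. It has level $\ell+1$, and we multiply it by a constant chosen below. Define a measure $\Q$ as follows. The reduced configuration has measure $\varrho^0$. Given it, the cells are independent, with
\begin{equation}\label{eq:cell}
\begin{gathered}
 \mathsf s_k\sim\pi_1,\quad \sx_k\sim N(\mathsf s_k,1/\alpha_K),\qquad
 \mathsf s_k'\sim\pi_2,\quad a_k\sim N(\mathsf s_k',1/\beta_{j_k}),\\
 g_k=PZ_k+a_k\hat w+(a_k-\sx_k)\,\se .
\end{gathered}
\end{equation}
The vectors $Z_k$ and the coordinates of $\tilde g_k$ in $J$ are independent standard Gaussians. The measure $\Q$ does not depend on $\sigma$. Put $T_0=n^{8c}$ and $T=n^{9c}$.

\begin{lem}\label{lem:block}
There are a set of \emph{usable} pairs $(K,J)$ and events $\mathcal F_{K,J}$ with the following properties. Every configuration with $\Delta\le r-2$ lies in $\mathcal F_{K,J}$ for usable pairs that make up a $1-o(1)$ fraction of all pairs. For a usable pair, the precisions in $K$ differ by at most $n^{-1/4}$, and for every $\sigma$ there is an event $\mathcal G$ such that:
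\begin{enumerate}
\item on $\mathcal G$ we have $d\varrho/d\Q=1+o(1)$ and $\|x_K\|+\|s_K\|\le CT$;
\item given the reduced configuration, $\mathcal G^c$ has $\Q$-probability at most $e^{-2\bar r}$;
\item $\varrho(\mathcal F_{K,J}\setminus\mathcal G)+\Sl(\varrho^0)\le C\,\Sl(\varrho)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cN$ be the span of the $e_k$ and $u_k$. Form a list $\mathcal L$ of vectors on side $2$. It contains $v,s',U^\top s,\xi$, and the three partial gradients of $\sqrt nS$ for each statistic $S$ on that side. It also contains the images under $U^\top$ of the corresponding vectors on side $1$. There are at most $Cn^{8c}$ vectors, each of norm at most $C\sqrt n$ when $\Delta\le r$.

Let $\mathcal A$ be the event that every vector in $\mathcal L$ has projection of norm at most $T$ on $\cN$. Let $\mathcal B$ be the event that, for all $k,l$, each of
\[
 \langle u_k,u_l\rangle-\delta_{kl},\qquad \langle u_k,Bu_l\rangle-\bar\beta\delta_{kl},\qquad
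 \langle u_k,e_l\rangle,\qquad \|\tilde g_k\|^2/n-1
\]
is at most $n^{-1/4}$ in absolute value. Set $\mathcal G=\mathcal A\cap\mathcal B\cap\{\Delta^0\le r-1\}$.

\emph{Change in the statistics.}
Identify the two sides through $U$. Each of $x,s,Us',v,s',U^\top s$ is turned into its reduced version by applying $H$, applying $H^\top$, or deleting the coordinates in $J$. These are contractions that preserve $\cN$ and fix $\cN^\perp$. On $\mathcal A$, each vector therefore changes by an element of $\cN$ of norm at most $2T$. The gradients belong to $\mathcal L$, so every statistic changes by at most $CT^2/\sqrt n$. In particular $|\Delta-\Delta^0|\le1$, and $\Xi$ changes by at most $Cn^{11c}T^2/\sqrt n=o(1)$ when both radii constraints hold.

\emph{The density.}
Call $(K,J)$ usable if the precisions in $K$ differ by at most $n^{-1/4}$, and the linear coefficients $(b_i)$ of every statistic have norm at most $T_0$ on $K$ and on $J$. Fix a usable pair and work on $\mathcal G$. Expanding the product of reflections gives
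\[
 \Big\|H-I+\sum_k(u_k-e_k)(u_k-e_k)^\top\Big\|\le Cm^2n^{-1/4}.
\]
Put $a_k=\langle g_k,\hat w\rangle$, in agreement with \eqref{eq:cell}, and $a'_k=\langle g_k,\se\rangle$. By the Gram statistics, these equal $\langle u_k,w\rangle$ and $\langle u_k,\xi^0\rangle$ up to $O(Tn^{-1/4})$. Hence
\[
 v=w+\sum_k\big(a_ke_k+(\sx_k-a_k)u_k\big)
\]
up to an element of $\cN$ of norm $O(m^2Tn^{-1/4})$. Also, $\|v\|^2=\|w\|^2+\sum_k\sx_k^2$, and the change of variables $v\mapsto Hv$ has Jacobian one. Since $B(w-s'^0)=\xi^0+w$, the logarithms of the densities of $\varrho$ and $\varrho^0$ differ by a constant plus
\[
 \sum_k\Big[-\frac{\alpha_K}2(\sx_k-\mathsf s_k)^2-\frac{\beta_{j_k}}2(a_k-\mathsf s'_k)^2
 +\frac{\sx_k^2}2-(\sx_k-a_k)(a_k+a'_k)-\frac{\bar\beta}2(\sx_k-a_k)^2\Big].
\]
The error is $o(1)+O(m^2T^2n^{-1/4})=o(1)$, because $32c<1/4$. The last three terms in the bracket add up to
\[
 \frac{a_k^2}2+(a_k-\sx_k)a'_k-\frac{\bar\beta-1}2(a_k-\sx_k)^2 ,
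\]
and $\bar\beta-1=\|\se\|^2+O(\bar r/\sqrt n)$. Up to a constant, the bracket is thus the log-density of \eqref{eq:cell}, with $g_k$ referred to the standard Gaussian law. Choosing the constant in $\varrho^0$ accordingly proves (1).

\emph{Probability under $\Q$.}
Condition on the reduced configuration. Each $\tilde g_k$ differs from a standard Gaussian vector by a vector whose norm is sub-Gaussian. Therefore
\begin{equation}\label{eq:Bprob}
 \Q(\mathcal B^c\mid\text{reduced configuration})\le e^{-n^{1/5}} .
\end{equation}
Form the list $\mathcal L^0$ from the reduced configuration, using $\tilde U_\sigma^\top$ in place of $U^\top$. Its vectors do not depend on the cells, and their restrictions to $J$ have norm at most $T_0$ because the pair is usable. Outside conditional probability $ne^{-\bar r^2/C}$, all labels are at most $\bar r$, and $|\langle\tilde g_k,y\rangle|\le\bar r\sqrt n$ for all $k$ and all $y\in\mathcal L^0$. On $\mathcal B$ the vectors $e_k,u_k$ are almost orthonormal, so every $y\in\mathcal L^0$ then has projection at most $CT_0$ on $\cN$. The original vectors are recovered from the reduced ones by applying $H$ or $H^\top$ and adding labels along the $e_k$. So they, and hence the gradients, move by at most $CT_0$. Thus $\mathcal A$ holds, which proves (2). Now (1), (2) and $|\Delta-\Delta^0|\le1$ give $\Sl(\varrho^0)\le C\,\Sl(\varrho)$.

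\emph{The events $\mathcal F_{K,J}$.}
Let $\mathcal F_{K,J}$ be the event that $\Delta\le r-2$, that the submatrix $U_{KJ}$ has norm at most $1/2$, and that $\|y_J\|,\|(Uy)_K\|\le T_0$ for every $y\in\mathcal L$. Fix a configuration with $\Delta\le r-2$. We have $\sum_{K,J}\|U_{KJ}\|_F^2\le n$, and the ranges of the precisions over the blocks add up to at most $\kappa$. By Markov's inequality, the fraction of pairs that are unusable or violate one of these conditions is at most
\[
 C\big(m^2/n+mn^{-3/4}+n^{8c}m/T_0^2\big)=o(1).
\]
On $\mathcal F_{K,J}$, the $e_k$ and the rows of $U$ in $K$ form a well-conditioned basis of $\cN$. So $\mathcal A$ holds and $\Delta^0\le r-1$. On this event the density of $\varrho$ is at most $e^{CT^2}$ times that of the product of $\varrho^0$, the law of the labels, and the standard Gaussian law of the $\tilde g_k$. Under the last law, $\mathcal B^c$ has probability at most $e^{-\sqrt n/C}$. As $T^2=o(\sqrt n)$, the $\varrho$-measure of $\mathcal F_{K,J}\setminus\mathcal G$ is at most $e^{-\bar r}$ times the mass of $\varrho^0$. This proves (3).
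\end{proof}

For a polynomial $f$, write $f^\sigma=f(\tilde U_\sigma H)$. Let $\E_k$ denote integration over the $k$th cell under $\Q$, and let $\|\cdot\|_\Q$ be the norm of $L^2(\Q)$.

\begin{lem}\label{lem:influence}
Let $(K,J)$ be usable. For every vector-valued polynomial $f$ of degree at most $d\le\bar r$ and every $\sigma$,
\[
 \sum_{k=1}^m\|f^\sigma-\E_kf^\sigma\|_\Q^2\le C\bar r\,\|f^\sigma\|_\Q^2+n^{d+1}\tn f^2\,\Sl(\varrho).
\]
\end{lem}

\begin{proof}
Write $H_k=I-2h_kh_k^\top$, where the unit vector $h_k$ depends only on cell $k$. Then $H=I+\sum_{p\ge1}H^{(p)}$, where $H^{(p)}$ collects the products of $p$ factors $-2h_kh_k^\top$. Put $H(z)=I+\sum_pz^{p-1}H^{(p)}$. The coefficient of $z^j$ in $f(\tilde U_\sigma H(z))$ is a sum of terms that each involve at most $d+j$ cells. Let $f_*$ be the sum of these coefficients over $j\le\bar r$.

On $\mathcal B$ we have $|\langle h_k,h_l\rangle|\le Cn^{-1/4}$ for $k\ne l$. Hence $\|H(z)\|\le5m$ for $|z|\le n^{1/4}/(Cm)$. The maximum principle gives $\|f(M)\|\le\|M\|^d\tn f$ whenever $\|M\|\ge1$. By Cauchy's estimate, on $\mathcal B$,
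\[
 \|f^\sigma-f_*\|\le(5m)^de^{-\bar r}\tn f .
\]
Off $\mathcal B$, the same argument on the circle $|z|=1/(4m)$ bounds $\|f_*\|$ by $(5m)^d(8m)^{\bar r+1}\tn f$. By \eqref{eq:Bprob} and Lemma~\ref{lem:block}(3),
\[
 \|f^\sigma-f_*\|_\Q^2\le Cn^d\tn f^2\,\Sl(\varrho).
\]
The cells are conditionally independent, and $f_*$ has Efron--Stein degree at most $2\bar r$. So $\sum_k\|f_*-\E_kf_*\|_\Q^2\le2\bar r\|f_*\|_\Q^2$; see \cite[Chapter~8]{OD14}. The triangle inequality completes the proof.
\end{proof}

\section{Contribution from a single row}\label{sec:row}

We now bound the norm \eqref{eq:norm} for one cell. The first lemma says that \eqref{eq:H} persists when a few Gaussian vectors that depend on the signal are revealed. We state it on side $2$; it holds equally on side $1$.

\begin{lem}\label{lem:reveal}
Let $\varrho$ be admissible of level $\ell$, and assume $\sH_2(d,\ell+1,\sM)$. Let $\mathsf B$ be the matrix with columns $\hat v=v/\|v\|$ and $(I-\hat v\hat v^\top)\xi/\sqrt n$. Let $\mathsf a_1,\dots,\mathsf a_N\in\R^2$, with $N\le3m/2$, be uniformly sub-Gaussian and independent of the configuration. Given these and the configuration, let
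\[
 b_p\sim N\big(\mathsf B\mathsf a_p,\ \tau_pI+\mathsf B\mathsf A_p\mathsf B^\top\big),\qquad p\le N,
\]
be independent. Here $\tau_p$ and $\mathsf A_p$ are deterministic, $\|\mathsf A_p\|\le C$, and $\tau_p$ and the eigenvalues of the covariances lie in $[1/C,C]$.

Let $f$ be a polynomial of degree at most $d$ in $U$ whose coefficients depend on the $b_p$ and on independent randomness. Suppose that $\tn f\le\mathsf K(1+\sum_p\|b_p\|)^C$. Then, integrating over all variables,
\[
 \int\mathbf o^\top\sM\,\mathbf o\le\int\|f\|^2+n^{C_1(d+1)+C'}\,\mathsf K^2\,\Sl(\varrho),
\]
where $C'$ does not depend on $C_1$.
\end{lem}

\begin{proof}
Fix the $\mathsf a_p$, the $b_p$ and the independent randomness. We may assume that $|\mathsf a_p|\le\bar r$ and $\|b_p\|\le C\sqrt n$. Indeed, given the configuration, the other values have probability at most $e^{-2\bar r}$, so they contribute only to the last term.

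By the Woodbury formula, the log-density of $b_p$ relative to $N(0,\tau_pI)$ is a quadratic polynomial in $\mathsf a_p$, $\langle b_p,v\rangle/\sqrt n$ and $\langle b_p,\xi\rangle/\sqrt n$. Its coefficients are smooth functions of the Gram statistics divided by $\sqrt n$. After division by a constant, the two inner products are statistics. Add them to the list for each $p$, and let $\Delta'$ be the new maximum. The Lipschitz constant of the tilt grows by at most $Cm\bar r\le n^{10c}$. So the conditional measure, restricted to $\{\Delta'\le r\}$, is admissible of level $\ell+1$, and \eqref{eq:H} applies to it.

Where $\Delta'>r$, use $\mathbf o^\top\sM\,\mathbf o\le C\tn f^2e^{\Delta'-r}$. Given the configuration, the new statistics are sub-Gaussian, so the conditional mean of $\tn f^2e^{\Delta'}$ is at most $n^C\mathsf K^2e^\Delta$. Integrating over the fixed variables proves the lemma.
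\end{proof}

Return to the setting of Section~\ref{sec:block}, with a usable pair, and fix $k$. Let $\omega$ consist of the reduced configuration, all other cells, $\mathsf s_k'$, and the coordinates of $\tilde g_k$ in $J$. By \eqref{eq:cell}, given $\omega$, $\sx_k$ and $\mathsf s_k$,
\begin{equation}\label{eq:rowlaw}
 g_k\sim N\big(\mathsf s_k'(\hat w+\se)-\sx_k\se,\ \Sigma\big),\qquad
 \Sigma=P+\beta_{j_k}^{-1}(\hat w+\se)(\hat w+\se)^\top .
\end{equation}
We have $\Sigma\succeq P$. Moreover, $\det\Sigma=1/\beta_{j_k}$ and $\Sigma$ differs from $I$ by a bounded matrix of rank at most two. So $\Sigma\succeq2\tau I$ for a constant $\tau>0$.

\begin{lem}\label{lem:row}
Assume $\sH_2(d-1,\ell+2,\sM_\gamma)$, and fix $L$ and $\epsilon>0$. Let $\tilde F=F_1+F_2$, where $F_2$ is a bounded function of $\omega$, and $F_1$ is a scalar polynomial of degree at most $d-1$ in $U_0$. The coefficients of $F_1$ may be any measurable functions of $\tilde g_1,\dots,\tilde g_m$ with $\tn{F_1}\le\mathsf K$. Put $\varphi_\omega(x)=\E[\tilde F\mid\omega,\sx_k=x]$. Then, for large $n$,
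\[
 \int\|\varphi_\omega\|_{\gamma,L}^2\,d\Q\le(1+\epsilon)\|\tilde F\|_\Q^2+n^{C_1d+C}\,\mathsf K^2\,\Sl(\varrho),
\]
where $C$ does not depend on $C_1$.
\end{lem}

\begin{proof}
Let $\mathbf T_p$ be the $p$th derivative tensor of $\E[\tilde F\mid\omega,\sx_k]$ with respect to the mean in \eqref{eq:rowlaw}. Then $\varphi_\omega^{(p)}(\sx_k)=(-1)^p\,\mathbf T_p[\se^{\otimes p}]$. Define
\[
 \mathsf t_{j,l}=\big\|P^{\otimes l}\,\mathbf T_{j+l}[\se^{\otimes j}]\big\|_\Q^2 .
\]
Parseval's identity for Hermite polynomials and $\Sigma\succeq P$ give $\sum_l\mathsf t_{0,l}/l!\le\|\tilde F\|_\Q^2$. We must bound $\sum_{l\le L}\mathsf t_{l,0}/(l!\gamma^l)$. It therefore suffices to prove, for any fixed $\eta>0$ and $p=j+l+1\le L$, that
\begin{equation}\label{eq:ladder}
 \mathsf t_{j+1,l}\le\gamma\,\mathsf t_{j,l+1}+\eta\|\tilde F\|_\Q^2+n^{C_1d+C}\,\mathsf K^2\,\Sl(\varrho).
\end{equation}

The tensor $\mathbf T_p$ depends on the hidden vectors $w$ and $\xi^0$, so we approximate it by sampling. Let $F^\tau$ be the convolution of $F_1$ with $N(0,\tau I)$ in the variable $g_k$. This operation does not involve the hidden vectors. Given $\omega$ and $\sx_k$, draw $g^1,\dots,g^N$ independently from \eqref{eq:rowlaw} with $\Sigma-\tau I$ in place of $\Sigma$, and put
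\[
 \widehat{\mathbf T}=\frac1N\sum_{i=1}^N\nabla^pF^\tau(g^i).
\]
Since $p\ge1$, the term $F_2$ has no effect on these derivatives, and $\widehat{\mathbf T}$ has conditional mean $\mathbf T_p$. Parseval's identity for the noise $N(0,\tau I)$ gives $\|\nabla^pF^\tau(g^i)\|_\Q^2\le p!\,\tau^{-p}\|\tilde F\|_\Q^2$. Hence
\[
 \|\widehat{\mathbf T}\|_\Q^2\le C\|\tilde F\|_\Q^2,\qquad
 \|\widehat{\mathbf T}-\mathbf T_p\|_\Q^2\le\frac CN\|\tilde F\|_\Q^2 .
\]
Next draw $b_1,\dots,b_l\sim N(0,P+\delta\hat w\hat w^\top)$ and $b'_1,\dots,b'_j\sim N(\se,\delta I)$ independently. Define the vector
\[
 \mathbf f=\widehat{\mathbf T}[b_1,\dots,b_l,b'_1,\dots,b'_j,\,\cdot\,].
\]
The conditional second moment matrices of $b_i$ and $b_i'$ are within $\delta$ of $P$ and $\se\se^\top$ in operator norm. Thus $\|\mathbf f\|_\Q^2\le C\|\tilde F\|_\Q^2$ and
\begin{equation}\label{eq:approx}
 \big|\|\langle\mathbf f,\se\rangle\|_\Q^2-\mathsf t_{j+1,l}\big|+\big|\|P\mathbf f\|_\Q^2-\mathsf t_{j,l+1}\big|
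 \le C(\delta+N^{-1/2})\|\tilde F\|_\Q^2 ,
\end{equation}
with $C$ independent of $\delta\le1$ and $N$.

The vector $\mathbf f$ is a polynomial of degree at most $d-1$ in $U_0$. Its coefficients depend only on the other $g_{k'}$, on the $g^i,b_i,b_i'$, and on independent Gaussian coordinates. All these vectors have the form required in Lemma~\ref{lem:reveal}, and $\tn{\mathbf f}\le C\mathsf K\prod\|b_i\|\prod\|b'_i\|$. Applying that lemma to $\varrho^0$ gives
\[
 \frac1n\|\langle\mathbf f,\xi^0\rangle\|_\Q^2\le\gamma\Big(\|\mathbf f\|_\Q^2-\frac1n\|\langle\mathbf f,w\rangle\|_\Q^2\Big)+n^{C_1d+C}\,\mathsf K^2\,\Sl(\varrho).
\]
By the Gram statistics, the left side is $\|\langle\mathbf f,\se\rangle\|_\Q^2$ and the bracket is $\|P\mathbf f\|_\Q^2$, both up to $o(1)\|\mathbf f\|_\Q^2$. Taking $\delta$ small and $N$ large in \eqref{eq:approx} proves \eqref{eq:ladder}.
\end{proof}

\section{The inductive step}

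We can now prove Lemma~\ref{lem:step}. The inequality will be deduced from a lower bound on a sum of squares, which lets us discard the exceptional index and all atypical blocks.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $\varrho$ be admissible of level $\ell$, and let $f$ have degree at most $d$. If $r<3$, then \eqref{eq:H} follows from its last term alone, so assume $r\ge3$. Fix $\epsilon>0$ and take $L$ from Lemma~\ref{lem:scalar}. Write $\Err$ for any quantity bounded by $n^{C_1d+C}\tn f^2\Sl(\varrho)$, where $C$ may depend on $\epsilon$ but not on $C_1$. The other constants in this proof do not depend on $\epsilon$.

Put $\psi_i=(x_i,\zeta_i)^\top$ and $G=\sM\,\mathbf o/\sqrt n$, so that $|G|\le C\|f\|/\sqrt n$. Let $\cC=\frac1n\sum_i\cC_{\alpha_i}$, summed over non-exceptional indices. We claim that
\begin{equation}\label{eq:loss}
 \int\sum_i(f_i-G\cdot\psi_i)^2\,d\varrho\ \ge\ n\int G^\top\cC\,G\,d\varrho-C\epsilon\int\|f\|^2d\varrho-\Err .
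\end{equation}
This implies the lemma. Indeed, $\frac1n\sum_i\psi_i\psi_i^\top=\diag(1,\bar\alpha-1)+o(1)$ by the Gram statistics, and $\diag(1,\bar\alpha-1)-\cC=Q_1(\gamma)+o(1)$ by Lemma~\ref{lem:scalar}. Expanding the square in \eqref{eq:loss} gives
\[
 \int\mathbf o^\top\big(2\sM-\sM Q_1(\gamma)\sM\big)\mathbf o\,d\varrho\le(1+C\epsilon)\int\|f\|^2d\varrho+\Err .
\]
By assumption, $2\sM-\sM Q_1(\gamma)\sM\succeq(1+\eta)\sM$ for some $\eta>0$. Choose $\epsilon$ with $C\epsilon\le\eta$, and then choose $C_1$ large.

To prove \eqref{eq:loss}, fix a usable pair $(K,J)$ and put
\[
 \mathcal Z=\frac1m\sum_{i\in K}\int f_i^2\,d\varrho+\frac1n\int\|f\|^2d\varrho .
\]
Choose $i\in K$ and $\sigma$ uniformly and independently. Let $k=\sigma^{-1}(i)$, choose $k'\ne k$ uniformly, and let $\sigma'$ be $\sigma$ with the values at $k$ and $k'$ exchanged. We write $\avg$ for the average over these choices. By Lemma~\ref{lem:block}, for each bijection,
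\begin{equation}\label{eq:compare}
 \|f_i^\sigma\|_\Q^2\le2\int f_i^2d\varrho+\Err,\qquad \|f^\sigma\|_\Q^2\le2\int\|f\|^2d\varrho+\Err .
\end{equation}

\emph{Lowering the degree.}
Define
\[
 \tilde F=\big(f_i^\sigma-f_i^{\sigma'}\big)+\E_kf_i^{\sigma'} .
\]
The matrices $\tilde U_\sigma H$ and $\tilde U_{\sigma'}H$ agree outside the rows in $K$, and the rows in $K$ do not involve $U_0$. The terms of degree $d$ in $U_0$ come only from monomials that avoid these rows. They cancel, so $f_i^\sigma-f_i^{\sigma'}$ has degree at most $d-1$ in $U_0$. Its triple norm is at most $2\tn f$. Thus Lemma~\ref{lem:row} applies to $\tilde F$.

Given $(i,\sigma')$, the index $k$ is uniform among $m-1$ cells. Lemma~\ref{lem:influence} and \eqref{eq:compare} therefore give
\begin{equation}\label{eq:Ferr}
 \avg\|f_i^\sigma-\tilde F\|_\Q^2\le\frac{C\bar r}m\,\mathcal Z+\Err .
\end{equation}

\emph{Decoupling the coefficient.}
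Put
\[
 G^0=\frac1n\,\sM\sum_{j\notin K}f_j^\sigma\psi_j,\qquad \bar G=\E_kG^0,\qquad
 \psi=\big(\sx_k,\ \alpha_K(\sx_k-\mathsf s_k)-\sx_k\big)^\top .
\]
The vectors $\psi_j$ with $j\notin K$ belong to the reduced configuration. Given $\sigma$, the index $k$ is uniform. Also, $|\psi|\le\bar r$ outside conditional probability $e^{-\bar r^2/C}$. Lemma~\ref{lem:influence} now gives
\begin{equation}\label{eq:Gerr}
 \avg\big\|(1+|\psi|)(G^0-\bar G)\big\|_\Q^2\le\frac{C\bar r^3}m\,\mathcal Z+\Err .
\end{equation}
Note that $\bar r^3/m=o(1)$. On $\mathcal G$ we have
\[
 |G-G^0|\le CT\|f\|/n,\qquad |\psi|\le CT,\qquad |\psi_i-\psi|\le CTn^{-1/4}.
\]
The averaged squared $\Q$-norms of $\tilde F$, $\bar G$ and $\bar G\cdot\psi$ are at most $C\mathcal Z+\Err$. Restrict the integral over $\varrho$ to $\mathcal G$, and use Lemma~\ref{lem:block}(1)--(2), \eqref{eq:Ferr} and \eqref{eq:Gerr}. With the inequality $a^2\ge(1-\epsilon)b^2-\epsilon^{-1}(a-b)^2$, we obtain
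\begin{equation}\label{eq:toQ}
 \frac1m\sum_{i\in K}\int(f_i-G\cdot\psi_i)^2d\varrho\ \ge\ \avg\|\tilde F-\bar G\cdot\psi\|_\Q^2-C\epsilon\mathcal Z-\Err .
\end{equation}

\emph{Comparison with the channel.}
The vector $\bar G$ is a function of $\omega$. Given $\omega$, the pair $(\mathsf s_k,\sx_k)$ has the law considered in Lemma~\ref{lem:scalar}, with $a=\alpha_K$. The law \eqref{eq:rowlaw} does not involve $\mathsf s_k$, so $\E[\tilde F\psi\mid\omega]=\E[\varphi_\omega(\sx_k)\psi\mid\omega]$. Expand the square and bound $\|\tilde F\|_\Q^2$ from below by Lemma~\ref{lem:row}. Then apply Lemma~\ref{lem:scalar} for each $\omega$. This gives
\[
 \|\tilde F-\bar G\cdot\psi\|_\Q^2\ \ge\ \int\bar G^\top\cC_{\alpha_K}\bar G\,d\Q-\epsilon\big(\|\tilde F\|_\Q^2+\|\bar G\|_\Q^2\big)-\Err .
\]
The matrix $\cC_{\alpha_K}$ is bounded and positive semidefinite. By \eqref{eq:Gerr} and Lemma~\ref{lem:block}(1) and (3), we may return from $\bar G$ and $\Q$ to $G$ and $\varrho$. Combined with \eqref{eq:toQ}, this yields
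\[
 \frac1m\sum_{i\in K}\int(f_i-G\cdot\psi_i)^2d\varrho\ \ge\ \int_{\mathcal F_{K,J}}G^\top\cC_{\alpha_K}G\,d\varrho-C\epsilon\mathcal Z-\Err .
\]

Multiply by $m$, sum over the usable pairs, and divide by the number of blocks $J$. The terms $m\mathcal Z$ add up to at most $2\int\|f\|^2d\varrho$. Each configuration with $\Delta\le r-2$ is counted for a $1-o(1)$ fraction of the pairs, and $a\mapsto\cC_a$ is uniformly continuous on $[1/\kappa,\kappa]$. Configurations with $\Delta>r-2$ have mass at most $e^2\Sl(\varrho)$. This proves \eqref{eq:loss}.
\end{proof}

\appendix

\section{Preliminary results}

\subsection{The noise ensemble}

\begin{lem}\label{lem:ensemble}
Let $V$ be a convex polynomial of degree at least two.
\begin{enumerate}
\item The law $\mu$ has a density on an interval $[y_-,y_+]$, positive in the interior and vanishing like a square root at the ends. Its Stieltjes transform satisfies $\fg^2=V'\fg-P_V$.
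\item For each $\delta>0$, the spectrum of $W$ lies in $[y_--\delta,y_++\delta]$ outside probability $e^{-n/C}$. Moreover, $\E\|W\|^k\le(Ck)^k$ for all $k\ge1$.
\item For large $n$, the empirical spectral law of $W$ is within $n^{-1/2}\log n$ of $\mu$ in Wasserstein-1 distance, outside probability $e^{-n}$.
\item On $[y_-,y_+]$ we have $\phi(y)=|1-\lambda\fg(y+i0)|^2$, and this is positive if $\lambda\fg(y_+)\ne1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the classical description of the equilibrium measure of a convex potential \cite{Dei99}. The first claim in (2) follows from the large deviation principle for the extreme eigenvalues \cite{BG13}. The second follows from Borell's lemma, since the law of $W$ is log-concave. Part (3) is a case of the concentration inequality of \cite{MMS14}, which bounds the probability of a distance above $t\ge C\sqrt{\log n/n}$ by $e^{-n^2t^2/C}$.

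For (4), the two roots of the quadratic equation in (1) are $\fg(y+i0)$ and its conjugate. Their sum is $V'(y)$ and their product is $P_V(y)$, which gives the formula. It can vanish only where $\fg$ is real, that is, at an endpoint, and $\fg(y_-)<0$.
\end{proof}

\subsection{Growth of polynomials}

\begin{lem}\label{lem:growth}
Let $f$ be a vector-valued polynomial of degree at most $D$, where $D\ge1$. For every complex symmetric matrix $Y'$,
\[
 \|f(Y')\|^2\le n^{CD}(1+\|Y'\|)^{2D}\,\E\|f(Y)\|^2 .
\]
\end{lem}

\begin{proof}
Tile the space of real symmetric matrices by cubes of side $n^{-10}$. Condition on a value of $\theta$ with $\|\theta\|^2\le2n$. On any cube that meets $\{\|Y\|\le C\}$, the log-density of $Y$ varies by at most one. These values of $\theta$ and these cubes carry probability at least $1/2$. Hence, on one such cube, the uniform average of $\|f\|^2$ is at most $C\,\E\|f(Y)\|^2$.

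Expand $f$ in the orthonormal product Legendre basis of that cube. There are at most $(n^2+1)^D$ terms, and each basis polynomial is bounded at $Y'$ by $(Cn^{10}(1+\|Y'\|))^D$. The claim follows by Cauchy--Schwarz.
\end{proof}

\subsection{The scalar channel}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Put $\hat x=\E[x\mid\sR]$ and $\chi=a(x-s)$. Gaussian integration by parts gives
\[
 \E[\chi\mid\sR]=\gamma(\sR-\hat x),\qquad \E[x\chi]=1,\qquad \E[\hat x\chi]=\gamma e_a .
\]
Also, $\E(\sR-\hat x)^2=1/\gamma-e_a$. Hence $\E\Cov(x,\chi\mid\sR)=1-\gamma e_a$ and $\E\Var(\chi\mid\sR)=a-\gamma+\gamma^2e_a$. The formula for $\cC_a$ follows.

Let $\mathsf Q_a=\E[\psi\psi^\top]-\cC_a$, which is the second moment matrix of $\E[\psi\mid\sR]$. It is continuous in $a$. By homogeneity, it is enough to find $L$ such that
\[
 \E[\varphi(x)\,G\cdot\psi]\le(G^\top\mathsf Q_aG+\epsilon)^{1/2}
 \qquad\text{whenever } |G|=1 \text{ and } \|\varphi\|_{\gamma,L}\le1 .
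\]
Suppose that this fails for every $L$, with witnesses $(a_L,G_L,\varphi_L)$. Pass to a subsequence with $a_L\to a$ and $G_L\to G$. The densities of $x$ converge locally uniformly to a positive continuous function. So the $\varphi_L$ are bounded in every local Sobolev space, and a further subsequence converges locally, with all derivatives, to some $\varphi$. Fatou's lemma gives $\|\varphi\|_{\gamma,\infty}\le1$. Since $\E[\varphi_L^2]\le1$ and $\psi$ is uniformly square integrable, the expectations converge, and
\begin{equation}\label{eq:contra}
 \E[\varphi(x)\,G\cdot\psi]\ge(G^\top\mathsf Q_aG+\epsilon)^{1/2}.
\end{equation}

On each bounded interval, the $L^2$ norm of $\varphi^{(l)}$ is at most $C\sqrt{l!\,\gamma^l}$, so $\varphi$ is entire. For almost every $x_0$, the Hermite series
\[
 h(y)=\sum_{l\ge0}\frac{\varphi^{(l)}(x_0)}{l!\,\gamma^{l/2}}\,\mathrm{He}_l\big(\sqrt\gamma\,(y-x_0)\big)
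\]
converges in $L^2(N(x_0,1/\gamma))$, with squared norm $\sum_l\varphi^{(l)}(x_0)^2/(l!\gamma^l)$. For every real $x$, the mean of $h(x+Z/\sqrt\gamma)$ is the Taylor series of $\varphi$ at $x_0$, which equals $\varphi(x)$. Gaussian convolution is injective, so $h$ does not depend on $x_0$. Consequently $\E[h(\sR)^2]=\|\varphi\|^2_{\gamma,\infty}\le1$, and
\[
 \E[\varphi(x)\,G\cdot\psi]=\E\big[h(\sR)\,G\cdot\E[\psi\mid\sR]\big]\le(G^\top\mathsf Q_aG)^{1/2}.
\]
This contradicts \eqref{eq:contra}.
\end{proof}

\subsection*{Statement on AI use}
This paper, including its proofs, was written by an AI model and has not been refereed.

\begin{thebibliography}{CSB+26}

\bibitem[BCMS23]{BCMS23} J.~Barbier, F.~Camilli, M.~Mondelli and M.~S\'aenz. Fundamental limits in structured principal component analysis and how to reach them. \emph{Proc. Natl. Acad. Sci.} 120, 2023.

\bibitem[BCXM25]{BCXM25} J.~Barbier, F.~Camilli, Y.~Xu and M.~Mondelli. Information limits and Thouless--Anderson--Palmer equations for spiked matrix models with structured noise. \emph{Phys. Rev. Research} 7, 2025.

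\bibitem[BG13]{BG13} G.~Borot and A.~Guionnet. Asymptotic expansion of $\beta$ matrix models in the one-cut regime. \emph{Comm. Math. Phys.} 317, 2013.

\bibitem[BGN11]{BGN11} F.~Benaych-Georges and R.~R.~Nadakuditi. The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. \emph{Adv. Math.} 227, 2011.

\bibitem[CSB+26]{CSBCMZ26} Q.~Chen, R.~Skerk, J.~Barbier, F.~Camilli, J.~Ma and H.~Zhang. Information-theoretic limits for rectangular spiked matrix models with rotationally invariant noise. arXiv:2610.16797, 2026.

\bibitem[Dei99]{Dei99} P.~Deift. \emph{Orthogonal Polynomials and Random Matrices: A Riemann--Hilbert Approach}. Courant Lecture Notes 3, 1999.

\bibitem[DLM24]{DLM24} R.~Dudeja, S.~Liu and J.~Ma. Optimality of approximate message passing algorithms for spiked matrix models with rotationally invariant noise. arXiv:2405.18081, 2024.

\bibitem[DS87]{DS87} P.~Diaconis and M.~Shahshahani. The subgroup algorithm for generating uniform random variables. \emph{Probab. Engrg. Inform. Sci.} 1, 1987.

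\bibitem[Fan22]{Fan22} Z.~Fan. Approximate message passing algorithms for rotationally invariant matrices. \emph{Ann. Statist.} 50, 2022.

\bibitem[FJSW26]{FJSW26} D.~Fu, C.~Jones, Y.~Sohn and A.~S.~Wein. Degree-$o(n)$ optimality of approximate message passing. arXiv:2611.35830, 2026.

\bibitem[Li26]{Li26} Z.~Li. Almost sharp equivalence between approximate message passing and low-degree polynomials. arXiv:2609.06988, 2026.

\bibitem[MMS14]{MMS14} M.~Ma\"ida and \'E.~Maurel-Segala. Free transport-entropy inequalities for non-convex potentials and application to concentration for random matrices. \emph{Probab. Theory Related Fields} 159, 2014.

\bibitem[MP17]{MP17} J.~Ma and L.~Ping. Orthogonal AMP. \emph{IEEE Access} 5, 2017.

\bibitem[MW22]{MW22} A.~Montanari and A.~S.~Wein. Equivalence of approximate message passing and low-degree polynomials in rank-one matrix estimation. arXiv:2212.06996, 2022.

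\bibitem[O'D14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[RSF19]{RSF19} S.~Rangan, P.~Schniter and A.~K.~Fletcher. Vector approximate message passing. \emph{IEEE Trans. Inform. Theory} 65, 2019.

\bibitem[SW22]{SW22} T.~Schramm and A.~S.~Wein. Computational barriers to estimation from low-degree polynomials. \emph{Ann. Statist.} 50, 2022.

\bibitem[SW25]{SW25} Y.~Sohn and A.~S.~Wein. Sharp phase transitions in estimation with low-degree polynomials. \emph{Proc. STOC}, 2025.

\bibitem[Wei25]{Wei25} A.~S.~Wein. Computational complexity of statistics: new insights from low-degree polynomials. arXiv:2506.10748, 2025.

\bibitem[Zha26]{Zha26} Y.~Zhang. Eigenvalue and eigenvector approximation for random matrices using low-degree polynomials. arXiv:2609.28781, 2026.

\end{thebibliography}

\end{document}
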